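\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{Exact Equipartitions by Three and Four Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gr\"unbaum--Hadwiger--Ramos problem asks for the least dimension $\Delta(m;k)$ in which any $m$ masses can be simultaneously equipartitioned by $k$ hyperplanes. For $k\geq3$ only four values have been known, and the formula conjectured by Ramos was recently disproved. We determine $\Delta(m;3)$ for infinitely many $m$. For example, $\Delta(3\cdot2^t-2;3)=7\cdot2^t-1$ for all large $t$. This is one case of a formula, involving binary digit sums and a sequence of Radon--Hurwitz type, which holds just below every multiple $3q\cdot 2^t$ once $t$ is large and which extends to pairwise orthogonal hyperplanes. For four hyperplanes we determine the exact number of masses that can always be equipartitioned in infinitely many dimensions. The lower bounds come from a converse to the test-map scheme. The upper bounds come from stable cohomotopy Euler classes, detected by the Segal conjecture and by Brown's generalized Kervaire invariant.
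\end{abstract}

\section{Introduction}

\subsection{Historical Summary}

A \emph{mass} on $\R^d$ is a nonzero finite Borel measure that vanishes on hyperplanes. It is \emph{equipartitioned} by $k$ hyperplanes if the $2^k$ orthants they determine all have the same measure. The following question goes back to Gr\"unbaum \cite{Gr}, Hadwiger \cite{Ha} and Ramos \cite{Ra}.

\begin{question}\label{q:1}
What is the least dimension $d=\Delta(m;k)$ in which any $m$ masses have a common equipartition by $k$ hyperplanes?
\end{question}

Counting degrees of freedom \cite{Av,Ra} gives the first inequality below, and the mod $2$ cohomology calculation of Mani-Levitska, Vre\'cica and \v Zivaljevi\'c \cite{MVZ} gives the second:
\begin{equation}\label{eq:classical}
\left\lceil \frac{m(2^k-1)}{k}\right\rceil\leq\Delta(m;k)\leq 2^{a+k-1}+r\qquad(m=2^a+r,\ 0\leq r<2^a).
\end{equation}
Kliem \cite{Kl} improved the upper bound when $m$ is a power of two. Simon \cite{Si} showed that the surplus dimensions in \eqref{eq:classical} can be spent on further constraints, and computed several values of $\Delta^\perp(m;k)$, the variant in which the hyperplanes must be pairwise orthogonal.

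Ramos conjectured that the lower bound is always attained. This was disproved in 2026, by Sober\'on \cite{So} for $k=4$ and by Frick \cite{Fr} for $k=2$. Apart from the Ham Sandwich Theorem, the exact values we know of in the literature are:
\begin{itemize}
\item $\Delta(m;2)$ when $m$ is within one of a power of two \cite{MVZ,BFHZ1,BFHZ2}, or two less than one \cite{Fr};
\item $\Delta(1;3)=3$ \cite{Ha}, $\Delta(2;3)=5$ and $\Delta(4;3)=10$ \cite{BFHZ1};
\item $\Delta(1;4)=5$ \cite{So,BFHZ1}.
\end{itemize}
In particular, no infinite family has been known for any $k\geq3$.

\subsection{Beyond the Primary Obstruction}

To produce such a family, both sides of \eqref{eq:classical} have to move. On the lower side, we show that an abstract equivariant map without zeros can be turned into masses without an equipartition. Question \ref{q:1} then becomes, in the range that concerns us, a question about an Euler class in stable cohomotopy.

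This class vanishes in mod $2$ cohomology. For suitable $m$, however, it is an explicit power $2^\nu$ times a class that does not. What has to be decided is the dimension in which the factor $2^\nu$ stops being fatal. For a single involution this is Landweber's theorem \cite{La}, or equivalently the computation of the Mahowald invariant of $2^\nu$ \cite{MR}. We show that the same threshold governs three hyperplanes. The use of $2$-adic valuations of polynomial coefficients has a precedent in nonimmersion theorems for projective spaces, such as \cite{Da}.

\subsection{Summary of Results}

Let $\alpha(q)$ be the number of ones in the binary expansion of $q\geq 1$, and put
\[
\nu(q)=2\alpha(q)+\alpha(5q)-\alpha(9q)-1 .
\]
Since $\alpha(9q)\leq\alpha(5q)+\alpha(q)$, we have $\nu(q)\geq\alpha(q)-1$. Also $\nu(q)=1$ when $\alpha(q)=1$. So $\nu(q)$ is positive and unbounded. Let $\rho(\nu)$ be the $\nu$-th term of the sequence
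\[
1,\ 2,\ 3,\ 7,\ 9,\ 10,\ 11,\ 15,\ 17,\ \ldots
\]
of positive integers congruent to $1$, $2$, $3$ or $7$ modulo $8$.

\begin{theorem}\label{thm:three}
Let $q\geq1$ and $\nu=\nu(q)$. There is an integer $j_0$, depending only on $\nu$, such that for each $j\geq j_0$ and all sufficiently large $t$,
\[
\Delta(3q\cdot2^t-j;3)=7q\cdot2^t-j+\rho(\nu).
\]
If $j>j_0$, then $\Delta^\perp(3q\cdot2^t-j;3)$ has the same value. When $\nu\leq2$ one can take $j_0=\nu+1$.
\end{theorem}

For $m=3\cdot2^t-2$ the answer is thus $7\cdot2^t-1$, whereas \eqref{eq:classical} only places it between $7\cdot2^t-4$ and $9\cdot2^t-2$.

\begin{theorem}\label{thm:four}
For all sufficiently large $t$,
\[
\Delta(12\cdot2^t-3;4)\leq45\cdot2^t-2\qquad\text{and}\qquad\Delta(12\cdot2^t-2;4)\geq45\cdot2^t .
\]
Hence in dimensions $45\cdot2^t-2$ and $45\cdot2^t-1$, the largest number of masses that can always be equipartitioned by four hyperplanes is exactly $12\cdot2^t-3$.
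\end{theorem}

Section 2 proves the converse to the test-map scheme, and Section 3 sets up the Euler classes. The required valuations are computed in Section 4. The lower and upper bounds of both theorems are proved in Sections 5 and 6, and Section 7 gives examples.

\section{Geometric Lower Bounds}

Throughout, $k\geq3$, $G=(\Z/2)^k$, and $B=G\rtimes\mathfrak S_k$ is the group of signed permutations. Let $x_1,\ldots,x_k$ be the coordinate characters of $G$, so that $H^*(BG;\F_2)=\F_2[x_1,\ldots,x_k]$. For nonempty $S\subseteq\{1,\ldots,k\}$, let $L_S$ be the real line with character $\sum_{a\in S}x_a$. Put
\[
U=\bigoplus_{|S|\geq1}L_S,\qquad V=\bigoplus_{|S|=1}L_S,\qquad Q=\bigoplus_{|S|\geq2}L_S,\qquad Q'=\bigoplus_{|S|\geq3}L_S .
\]
These are $B$-modules, with $\mathfrak S_k$ permuting the basis vectors. We write $pU$ for the $p$-fold direct sum. Hyperplanes $\langle u_a,y\rangle=b_a$ equipartition $\mu$ exactly when all the \emph{moments} $\int\prod_{a\in S}\sgn(\langle u_a,y\rangle-b_a)\,d\mu(y)$ vanish.

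The group $B$ acts freely on the manifold $\Fr_k(\R^d)$ of orthonormal $k$-frames. Each Schwartz function $f$ on $\R^d$ gives a smooth $B$-map
\[
\Phi_f:\Fr_k(\R^d)\to U,\qquad \Phi_f(u)_S=\int f(y)\prod_{a\in S}\sgn\langle u_a,y\rangle\,dy .
\]

\begin{theorem}\label{thm:real}
For each $k$ there is $\delta>0$ with the following property. If $p-1\geq\bigl(\frac{k}{2^k-1}-\delta\bigr)d$ and there is a $B$-map $\Fr_k(\R^d)\to Q'\oplus pU$ without zeros, then $\Delta(p+1;k)>d$.
\end{theorem}

The idea is to replace the components of the map by maps $\Phi_f$ one at a time. Each component matters only on the zero set of the others, which is small. Call a compact $B$-invariant set $A\subset\Fr_k(\R^d)$ \emph{separated} if any two frames of $A$ in different orbits span subspaces that meet only in $0$.

\begin{lemma}\label{lem:approx}
If $A$ is separated, then every continuous $B$-map $g:A\to U$ is a uniform limit of maps $\Phi_f|_A$ with $f$ real.
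\end{lemma}

\begin{proof}
Complex $f$ may be allowed, since we can take real parts. If $f$ has Fourier transform $\psi\in C_c^\infty(\R^d)$, then
\begin{equation}\label{eq:fourier}
\Phi_f(u)_S=c_{|S|}\ \mathrm{p.v.}\!\int_{\R^S}\psi\Bigl(\sum_{a\in S}t_au_a\Bigr)\prod_{a\in S}\frac{dt_a}{t_a}
\end{equation}
with nonzero constants $c_r$. Let $K_r$ be the closed cone of vectors $\sum t_au_a$ with $u\in A$ and at most $r$ nonzero $t_a$. Fix an odd continuous function $\chi$, compactly supported in $\R\setminus\{0\}$, with $\int\chi(t)\,dt/t=1$. Define
\[
\psi_0\Bigl(\sum t_au_a\Bigr)=c_r^{-1}\sum_{|S|=r}g_S(u)\prod_{a\in S}\chi(t_a)\qquad\text{on }K_r .
\]
The right side is $B$-invariant and $A$ is separated. So $\psi_0$ is well defined and continuous, and its support is compact and disjoint from $K_{r-1}$.

Approximate $\psi_0$ uniformly on $K_r$ by smooth functions $\psi$ supported in a fixed compact set disjoint from $K_{r-1}$. On $A$, the components \eqref{eq:fourier} with $|S|<r$ vanish. For $|S|=r$ the integrands avoid the singularities, so these components converge uniformly to $g_S$. Apply this for $r=1,\ldots,k$ in turn, each time to the remaining error.
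\end{proof}

\begin{lemma}\label{lem:generic}
There is $\delta>0$, depending only on $k$, such that if $p'\geq\bigl(\frac{k}{2^k-1}-\delta\bigr)d$, then for any smooth $B$-maps $s_1,\ldots,s_{p'}:\Fr_k(\R^d)\to U$ there are arbitrarily small Schwartz functions $g_a$ for which the common zero set of the maps $s_a+\Phi_{g_a}$ is separated.
\end{lemma}

\begin{proof}
For $0\leq r<k$, let $\Sigma_r$ be the set of pairs of frames $(u,v)$ whose spans meet nontrivially and which have exactly $r$ of their normal hyperplanes in common. It is semialgebraic, of dimension at most $(2k-\max(r,1))d$.

A function that is constant on the orthants of both $u$ and $v$ cannot jump across a hyperplane belonging to only one of them. So it depends only on the $r$ shared signs. Therefore $g\mapsto(\Phi_g(u),\Phi_g(v))$ has rank $2(2^k-1)-(2^r-1)$ at each point of $\Sigma_r$. Since $k(2^r-1)/(2^k-1)<\max(r,1)$, for small $\delta$ we have
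\[
p'\bigl(2(2^k-1)-(2^r-1)\bigr)>\dim\Sigma_r .
\]
Cover $\Sigma_r$ by countably many compact pieces of smooth strata, on each of which one finite-dimensional space of functions $g$ and one set of coordinates attain this rank. By Sard's theorem, the tuples $(g_a)$ for which a given piece contains no pair of common zeros form an open dense set. Baire's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $(s_0,\ldots,s_p)$ be the given map, which we may assume smooth. Fix $a$. Perturb $p-1$ of the components $s_1,\ldots,s_p$ other than $s_a$ as in Lemma \ref{lem:generic}, so slightly that no zero is created. The common zero set $A$ of all components other than $s_a$ is now separated, and $s_a$ has no zero on $A$. By Lemma \ref{lem:approx} we can replace $s_a$ by some $\Phi_{f_a}$, or by its $Q'$-part $\Phi'_{f_0}$ if $a=0$, again without creating a zero. Later perturbations preserve this form. Doing this for every $a$ and then truncating, we obtain bounded compactly supported $f_a$ such that $(\Phi'_{f_0},\Phi_{f_1},\ldots,\Phi_{f_p})$ has no zero.

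The last step is Sober\'on's Gaussian perturbation argument \cite{So}. Let $\varphi$ be the standard Gaussian density. For small $\varepsilon>0$, the $p+1$ densities $\varphi+\varepsilon f_0$ and $\varphi+\varepsilon f_0+\varepsilon f_a$ $(1\le a\le p)$ are positive. Suppose they have a common equipartition for arbitrarily small $\varepsilon$, with unit normals $u_a$ and offsets $b_a$.

The moments of $\varphi$ are then $O(\varepsilon)$. Those with $|S|\leq2$ force $b_a=O(\varepsilon)$ and $\langle u_a,u_{a'}\rangle=O(\varepsilon)$ for $a\neq a'$. The moments of $\varphi$ with $|S|\geq3$ vanish on $\Fr_k(\R^d)$ together with their first derivatives, since each derivative retains an independent sign of mean zero. They are therefore $o(\varepsilon)$, and the corresponding moments of $f_0$ tend to $0$. All moments of $f_1,\ldots,f_p$ vanish. A limit frame is thus a zero of $(\Phi'_{f_0},\Phi_{f_1},\ldots,\Phi_{f_p})$, a contradiction. Finally, equipartitions lift along linear projections, so failure in dimension $d$ gives $\Delta(p+1;k)>d$.
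\end{proof}

\section{Equivariant Constructions}

\subsection{Test Maps and Euler Classes}

In the usual test-map scheme \cite[Sections 3 and 4.1]{Si}, $\Delta(m;k)\leq d$ holds if every $G$-map $(S^d)^k\to mU$ has a zero. For $\Delta^\perp(m;k)$ one adds $\bigoplus_{|S|=2}L_S\subset Q$ to the target.

We identify representations with their associated vector bundles. A bundle $\xi$ over a finite complex $Y$ has a stable cohomotopy Euler class $e(\xi)\in\pi^0(Y^{-\xi})$. It is multiplicative, and it vanishes if $\xi$ has a section without zeros. The converse holds if $\dim Y<2(\operatorname{rank}\xi-1)$ \cite[Part II, Section 4]{CJ}.

We compute with the ring spectrum $R=\tau_{\leq b}\mathbb S_{(2)}$, a Postnikov truncation of the $2$-local sphere. If $\dim Y-\operatorname{rank}\xi\leq b$, then $\pi^0(Y^{-\xi})_{(2)}$ injects into $R^0(Y^{-\xi})$. The latter group is zero if $\operatorname{rank}\xi>\dim Y$.

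Put $K=\dim Q=2^k-1-k$ and $P=x_1\cdots x_k$. By Moore's determinant formula \cite{Wi}, the mod $2$ Euler class of $Q$ is
\begin{equation}\label{eq:moore}
\prod_{|S|\geq2}\ \sum_{a\in S}x_a=\sum_{\sigma\in\mathfrak S_k}x^{\sigma w},\qquad w=(0,1,3,\ldots,2^{k-1}-1).
\end{equation}
Let $F$ be a symmetric homogeneous integer polynomial reducing to \eqref{eq:moore}.

\begin{lemma}\label{lem:witt}
Fix $b$. For every large power of two $M$, the bundles $ML_{\{a\}}$ and $MQ$ are $R$-orientable, the latter over the classifying space of $B$. Let $X_a=e(ML_{\{a\}})\in R^M(BG)$. There is a power of two $h_0$ such that
\begin{itemize}
\item[(a)] $h_0$ annihilates $R^p(BG)$ for all $p>0$;
\item[(b)] $e(MQ)^{h_0}=F(X_1,\ldots,X_k)^{h_0}$ over $BG$;
\item[(c)] as a class for $B$, $e(MQ)^{h_0}$ lies in the image of the transfer $\tr$ from $G$.
\end{itemize}
\end{lemma}

\begin{proof}
The positive-degree $2$-local cohomology of a finite group is killed by a fixed power of two, and $R$ has finitely many homotopy groups. By the Atiyah--Hirzebruch spectral sequence, a power of two kills the positive-degree $R$-cohomology of the group. The same argument for the units of $R$ kills the obstruction to orienting a representation. This gives orientability and (a).

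A positive-degree class that vanishes in mod $2$ cohomology is nilpotent, because some power of it vanishes in $\Z_{(2)}$-cohomology and so has positive Postnikov filtration. This applies to $e(MQ)-F(X)$. The binomial theorem and (a) now give (b).

For (c), we compare $e(MQ)$ with $\tr(X^w)$ in the mod $2$ cohomology of each elementary abelian $2$-subgroup $A\leq B$. If $A\leq G$ they agree by \eqref{eq:moore}. If $A\not\leq G$, the transfer restricts to a sum of transfers from the proper subgroup $A\cap G$, and these vanish.

The Euler class also vanishes in this case, because $A$ acts trivially on $L_O$ for any orbit $O$ of coordinates with $|O|\geq2$. Indeed, an element of $A$ either permutes $O$ in pairs, with equal signs in each pair, or fixes each coordinate of $O$, with a constant sign, and $|O|$ is even. By Quillen's theorem \cite{Qu} the difference $e(MQ)-\tr(X^w)$ is nilpotent mod $2$, hence nilpotent. The image of $\tr$ is an ideal, so (c) follows.
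\end{proof}

\subsection{Degrees on Fixed Points}

We use the following theorem of Landweber \cite[Theorem 2.2]{La}; see also \cite[Corollary 1.2]{GI}. Here $L$ is the sign representation of $\Z/2$.

\begin{theorem}[Landweber]\label{thm:land}
Let $n,\nu\geq1$. There is a stable $\Z/2$-map $S^{nL}\to S^0$ whose degree on fixed points has $2$-adic valuation at most $\nu$ if and only if $n\leq\rho(\nu)$.
\end{theorem}

\begin{lemma}\label{lem:burn}
Let $G$ be elementary abelian of any rank, with reduced regular representation $U$. If $Z^G=0$ and $\beta:S^Z\to S^0$ is a stable $G$-map of degree $c$ on $G$-fixed points, then $c\,e(U)=\beta\, e(Z)e(U)$. In rank four there is such a map with $\dim Z=28$ and $c=4$.
\end{lemma}

\begin{proof}
The product $\beta e(Z)$ lies in the Burnside ring and has $G$-fixed degree $c$. So it is $c$ plus transfers from proper subgroups. These are killed by $e(U)$, which restricts to zero on every proper subgroup.

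The group $H=(\Z/2)^3$ acts on the octonions by automorphisms, as the regular representation $\R\oplus U_H$. The Hopf map $S^{15}\to S^8$ is equivariant and has degree $\pm2$ on the fixed circles. It gives a stable map $S^{U_H}\to S^0$. Its smash square, with $\Z/2$ exchanging the factors, is an $(H\times\Z/2)$-map with $\dim Z=14$ and $c=\pm2$. Square this map.
\end{proof}

\section{Polynomial Computations}

From now on we are in one of two cases:
\begin{itemize}
\item $k=3$, $q\geq 1$, $\nu=\nu(q)$, and $F=(x_1+x_2)(x_1+x_3)(x_2+x_3)(x_1+x_2+x_3)$;
\item $k=4$, $q=3$, $\nu=2$, and $F=\sum_\sigma x^{\sigma(0,1,3,7)}$.
\end{itemize}
Put $m_0=kq2^t$ and $n_0=Kq2^t$. For a power of two $h\le 2^t$ and an integer form $g$ of degree $Kh$, define the coefficient
\[
\Gamma_{t,h}(g)=[P^{n_0}]\ gF^{m_0-h},\qquad \Gamma_t=\Gamma_{t,1}.
\]
These functionals are invariant under permuting the variables. Let $C$ be the linear operator that sends $x^{2u}$ to $x^u$ and kills all other monomials. For a basis $\Lambda=\{\ell_1,\ldots,\ell_k\}$ of the characters of $G$, let $g_\Lambda$ be an integer form reducing to $PF/(\ell_1\cdots\ell_k)$.

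\begin{lemma}\label{lem:three}
Let $k=3$, fix $h\geq2^\nu$, and let $t$ be large.
\begin{itemize}
\item[(a)] Every $\Gamma_{t,h}(g)$ is divisible by $2^\nu$, and by $2h$ if $P$ divides $g$.
\item[(b)] For $\Lambda=\{x_1,\,x_1+x_2,\,x_1+x_2+x_3\}$, the valuation of $\Gamma_t(g_\Lambda)$ is exactly $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(b) Take $g_\Lambda=x_2x_3(x_1+x_3)(x_2+x_3)$. Its six permutations add up to $F$, so $6\Gamma_t(g_\Lambda)=[P^{n_0}]F^{m_0}$. Modulo $2^{t+1}$ we may change the first three factors of $F$ to differences. With $r=q2^t$ and $\kappa=3r/2$, the coefficient then becomes, up to sign, the constant term of
\[
P^{-r}(x_1+x_2+x_3)^{3r}\prod_{a\neq a'}(1-x_a/x_{a'})^\kappa .
\]
We use three standard facts about the monic Jack polynomials with parameter $1/\kappa$ \cite[VI.10]{Ma}. They are orthogonal for this weight. The one indexed by $(r,r,r)$ is $P^r$, with squared norm $(3\kappa)!/\kappa!^3$. Its coefficient in $(x_1+x_2+x_3)^{3r}$ is $(3r)!\prod_{l=0}^2(\kappa l)!/(r+\kappa l)!$. Writing $r=2s$, the constant term is therefore
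\[
\frac{(9s)!\,(6s)!^2}{(3s)!^2\,(2s)!\,(5s)!\,(8s)!}.
\]
The valuation of $n!$ is $n-\alpha(n)$, so this number has valuation $2\alpha(q)+\alpha(5q)-\alpha(9q)=\nu+1$.

(a) Let $h=2^s$ and $A_hg=C(gF^h)$. Since $F^{2r}\equiv F(x^2)^r\pmod{2h}$ whenever $h\mid r$, we have
\[
\Gamma_{t+1,h}(g)\equiv\Gamma_{t,h}(A_hg)\pmod{2h}.
\]
Modulo $2$, $A_h^{s+1}g\equiv F^{h-1}A_1(C^sg)$, and $C^sg$ has degree four. Modulo $2$ and permutations of the variables, $A_1$ kills $x_1^4$, $x_1^2x_2^2$ and $x_1^2x_2x_3$. It sends $x_1^3x_2$ to $x_1^3x_2+x_1^2x_2^2$, which is also the class of $g_\Lambda$. Hence
\[
\Gamma_{t+s+1,h}(g)\equiv\epsilon\,\Gamma_t(g_\Lambda)+2\Gamma_{t,h}(g')\pmod{2h}
\]
for some $\epsilon\in\{0,1\}$ and some integer form $g'$. The operators $C$ and $A_h$ preserve divisibility by $P$. So if $P\mid g$, we can take $\epsilon=0$ and $P\mid g'$. Iterating $s+1$ times and using (b) proves (a).
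\end{proof}

\begin{lemma}\label{lem:four}
Let $k=4$, fix $h$, and let $t$ be large.
\begin{itemize}
\item[(a)] Every $\Gamma_{t,h}(g)$ is divisible by $4$.
\item[(b)] There is a basis $\Lambda$ containing no $x_a$ such that $\Gamma_t(g_\Lambda)\equiv4\pmod8$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F^2=F(x^2)+2E$, so that $E$ is a sum over unordered pairs of distinct permutations. Put $f_a=F(x^a)$, $E_a=E(x^a)$ and $T=2^t$. For each power of two $a$,
\[
F^{2a}\equiv f_{2a}+2E_a\pmod4,\qquad F^{8T}\equiv f_{8T}+2E_{4T}+4J(x^{2T})\pmod 8,
\]
where $J$ is a symmetric polynomial. We need the coefficient of $P^{33T}$ in $gF^{8T}F^{2T}F^TF^{T/2}\cdots F^h$. The term $f_{8T}$ does not contribute, because each of its monomials has an exponent $56T$.

We extract the coefficient one binary digit at a time, using $Ag=C(gF)$ for a digit $0$ and $A'g=C(gF/P)$ for a digit $1$. Denote monomials by their exponents, and let $r\in\Z_{\geq0}^3$ and $\mathbf 1=(1,1,1)$. Up to order,
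\[
A:(2s;2r+\mathbf1)\mapsto\sum_{\sigma\in\mathfrak S_3}(s;r+\sigma(1,2,4)),\qquad
A':(2s+1;2r)\mapsto\sum_{\sigma\in\mathfrak S_3}(s;r+\sigma(0,1,3)),
\]
and monomials of other parities are killed. Define $\lambda_0(g)=[P^8]gE$, $\lambda_1=\lambda_0A$, $\lambda_2=\lambda_1A'$ and $\lambda_3=\lambda_2A$, on forms of degrees $10,9,11,11$. Let $[abcd]$ be the functional that adds the coefficients of all permutations of $(a,b,c,d)$.

A sum of two elements of $\{0,1,3,7\}$ determines its summands. So the monomials of $E$ with all exponents at most $8$ come from two transpositions, one $3$-cycle, one $4$-cycle and two double transpositions of these four numbers. This gives the first line below. The other lines follow from the rules for $A$ and $A'$.
\begin{align*}
\lambda_0&=[0028]+[1126]+[0127]+[0145]+2[0055]+2[1144],\\
\lambda_1&\equiv[0135]+2[1125]\pmod4,\\
\lambda_2&\equiv[0128]+[0146]\pmod2,&\lambda_2&\equiv2[1244]\pmod4\ \text{ on multiples of }P,\\
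\lambda_3&\equiv0\pmod2,&\lambda_3&\equiv2[1235]\pmod4\ \text{ on multiples of }P.
\end{align*}
Modulo $4$, $\Gamma_{t,h}(g)$ is twice a value of $\lambda_3$, which proves (a).

Now let $h=1$ and $P\mid g$, and put $g'=A^{t-1}g$. Modulo $8$ there are further terms: one from $J$, and one for each replacement of $f_{2a}$ by $2E_a$. Those with $a\leq T/4$ vanish, since $\lambda_2$ is even on multiples of $P$. The terms from $J$, $a=T$ and $a=T/2$ remain, and
\begin{equation}\label{eq:mod8}
\tfrac14\Gamma_t(g)\equiv\tfrac12\lambda_3(g')+\mu(A'Ag')+\lambda_0C^2(EF\cdot Ag'/P)+\lambda_1C^2(EFg'/P^2)\pmod2
\end{equation}
for a symmetric functional $\mu$. The right side is a linear function of $g'$ modulo $2$.

Take $g=x^v$ with $v=(1,2,3,5)$. Modulo $2$ and permutations,
\[
g'\equiv Ag'\equiv(1136)+(1145)+(1226)+(1235)+(1244)+(1334),
\]
and $A'$ kills this sum. So the first term of \eqref{eq:mod8} is $1$ and the second is $0$. A transposition acts freely on the summands (pair, permutation) of $EF$, so only $(1235)$ can contribute to the last two terms.

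Let $x^y$ be a monomial of $EF$. Each entry of $y$ is a sum of three elements of $\{0,1,3,7\}$, so it is at most $21$ and is not $16,18,19$ or $20$. The third term needs an entry $21,25,29$ or $33$ in $v+y$, which is impossible. The fourth needs $v+y$ to be a permutation of $(2,6,14,22)$. The monomials of $EF$ that achieve this have $y=(1,4,11,17)$, $(5,0,11,17)$ and $(13,0,3,17)$, with coefficients $6$, $3$ and $1$. The total is even, so $\Gamma_t(x^v)\equiv4\pmod8$.

To pass from $x^v$ to a basis, work over $\F_2$. The Cartier operator $\mathcal C\omega=(\partial_1\partial_2\partial_3\partial_4\,\omega)^{1/2}$ is independent of the linear coordinates, and $\mathcal C(g/PF)=(Ag)/PF$. By partial fractions, $x^v/PF=x^{(0,1,2,4)}/F$ is a sum of Laurent monomials of degree $-4$, each in some basis $\Lambda$ of factors of $F$. High powers of $\mathcal C$ kill every such monomial except $1/(\ell_1\ell_2\ell_3\ell_4)$, which is fixed. So for large $t$, $A^{t-1}x^v$ is a sum of forms $g_\Lambda$, each fixed by $A$ and divisible by $P$. By \eqref{eq:mod8}, one of them satisfies (b).
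\end{proof}

These coefficients enter the topology as follows. Choose $b$, then $M$ as in Lemma \ref{lem:witt}, then a power of two $h\geq\max(h_0,2^\nu)$, and finally $t$ large. Put $\tau=t-\log_2M$. On $(\R P^{n_0+i})^k$ with $0\leq i<M$, the power $X_a^{n_0/M+1}$ vanishes for dimension reasons. Lemma \ref{lem:witt}(b) therefore gives
\begin{equation}\label{eq:expand}
e\bigl((m_0-hM)Q\bigr)=F(X)^{m_0/M-h}=\sum_{u\geq0,\ |u|=Kh}\Gamma_{\tau,h}(x^u)\prod_aX_a^{n_0/M-u_a}=2^\nu z_0 .
\end{equation}
Here $z_0$ is the integer polynomial in the $X_a$ obtained by dividing each coefficient by $2^\nu$.

\section{Lower Bounds via Transfer}

\begin{proposition}\label{prop:lower}
For each fixed $j\geq0$ and all large $t$, $\Delta(3q2^t-j;3)\geq7q2^t-j+\rho(\nu(q))$. For all large $t$, $\Delta(12\cdot2^t-2;4)\geq45\cdot2^t$.
\end{proposition}

\begin{proof}
Write $\rho=\rho(\nu)$. For $k=3$ let $p=m_0-j-1$, $n=n_0+\rho-1$ and $\xi=pQ$. For $k=4$ let $p=m_0-3$, $n=n_0+1$ and $\xi=Q'\oplus pQ$. Put $d=n+1+p$, so that $p/d\to k/(2^k-1)$. The claim is that $\Delta(p+1;k)>d$.

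It suffices to find a $B$-map $Y=\Fr_k(\R^{n+1})\to\xi$ without zeros. Indeed, we can extend it equivariantly to $\Fr_k(\R^d)$, adjoin the last $p$ coordinates of the frame vectors as a map to $pV$, and apply Theorem \ref{thm:real}.

The difference $\dim Y-\dim\xi$ does not depend on $t$. For $k=4$ it equals
\[
(132\cdot2^t-2)-(132\cdot2^t-28)=26 .
\]
So for large $t$ we need only show that $e(\xi)=0$ over $Y/B$. At an odd prime this follows by transfer from a Sylow subgroup, which may be taken inside $\mathfrak S_k$ and so fixes a nonzero vector of $Q$.

At the prime $2$, choose $b\geq\dim Y-\dim\xi$ and $M>\rho$. Write $\xi=h_0MQ\oplus\xi'$, and take $h$ so large that $\xi'$ contains $(m_0-hM+1)Q$. By Lemma \ref{lem:witt}(c) and the projection formula,
\[
e(\xi)=\tr\bigl(\theta\cdot e(\xi')|_{Y/G}\bigr)
\]
for some $\theta$. The manifold $Y/G$ maps to $(\R P^n)^k$, so \eqref{eq:expand} applies.

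Let $k=3$. We show that every term of \eqref{eq:expand} vanishes. If all $u_a>0$, this follows from Lemmas \ref{lem:three}(a) and \ref{lem:witt}(a). If some $u_a=0$, the term is a multiple of $2^\nu e(n_0L)$, pulled back from the $a$-th factor $\R P^n$. By Theorem \ref{thm:land} and Lemma \ref{lem:burn} in rank one, $2^\nu e(n_0L)$ is a multiple of $e((n_0+\rho)L)$. This is zero because $n_0+\rho>n$.

Let $k=4$. Every monomial of $z_0$ is divisible by $X_1\cdots X_4$, and hence by $e(V)$. Thus $\theta\cdot e(\xi')=4e(U)y$ for some $y$. By Lemma \ref{lem:burn} this equals $\beta\cdot e(Z)e(U)y$ with $\dim Z=28$. The class $e(Z)e(U)y$ has degree $\dim\xi+28>\dim Y$, so it is zero.
\end{proof}

\section{Topological Upper Bounds}

\subsection{Duality}

For a representation $W$ of $G$, let $T(W)$ be the $2$-localized Thom spectrum of $-W$ over $BG$. Its bottom cell has dimension $-\dim W$. An inclusion $W\subset W'$ induces a map $T(W')\to T(W)$, which in homology is the cap product with the Euler class of $W'-W$. Put
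\[
W(i,j)=(i+1)V\oplus jQ .
\]
We regard a basis $\Lambda$ of characters as a $k$-dimensional subrepresentation of $U$. If $\Lambda\subset W$, call $z\in\pi_{-k}T(W)$ \emph{$\Lambda$-odd} if its image in $H_{-k}(T(\Lambda);\F_2)=\F_2$ is nonzero.

\begin{proposition}\label{prop:dual}
Fix $l\geq1$. For all large $t$ there are a basis $\Lambda$, as in Lemma \ref{lem:three}(b) or \ref{lem:four}(b), and a $\Lambda$-odd class $z\in\pi_{-k}T(W(l,l))$ with the following property. If $0\leq i,j\leq l$ and $2^\nu z$ has nonzero image in $\pi_{-k}T(W(i,j))$, then for all $m\geq0$ every $G$-map
\[
(S^{m+n_0+i})^k\to mV\oplus(m_0-j)Q
\]
has a zero.
\end{proposition}

\begin{proof}
Choose $b\geq\dim W(l,l)$ and $M>l$. Let $d=m+n_0+i$, $Y=(\R P^d)^k$ and $\xi=mV\oplus(m_0-j)Q$. Since $TY\oplus\R^k=(d+1)V$, we have
\[
\xi-TY=\R^k-W(i,j)+(m_0Q-n_0V).
\]
The last summand is $R$-oriented and has virtual rank zero. Atiyah duality and the inclusion $Y\subset BG$ therefore give a homomorphism
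\[
\Theta:R^0(Y^{-\xi})\to R_{-k}T(W(i,j))=\pi_{-k}T(W(i,j)).
\]
The Euler class of $V$ is dual to $(\R P^{d-1})^k\subset(\R P^d)^k$. Hence $\Theta(e(\xi))$ is independent of $m$, and it is the image of the corresponding class for $i=j=l$ and $m=0$. By \eqref{eq:expand}, that class is $2^\nu z$ with $z=\Theta\bigl(z_0\,e((hM-l)Q)\bigr)$. This proves the stated property.

The image of $z$ in $H_{-k}(T(\Lambda);\F_2)$ is the product of $z_0\,e((hM-l)Q)$ and $e(W(l,l)-\Lambda)$, evaluated mod $2$ on $(\R P^{n_0+l})^k$. This is the parity of
\[
[P^{n_0}]\ z_0(x^M)F^{hM-1}g_\Lambda=2^{-\nu}[P^{n_0}]\ F(x^M)^{m_0/M-h}F^{hM-1}g_\Lambda .
\]
Now $F(x^M)^{m_0/M-h}\equiv F^{m_0-hM}\pmod{2h}$ and $h\geq2^\nu$. So the parity is that of $2^{-\nu}\Gamma_t(g_\Lambda)$, which is odd.
\end{proof}

It remains to show that $\Lambda$-odd classes have large order.

\subsection{Small Valuations}

\begin{proposition}\label{prop:small}
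Let $z\in\pi_{-k}T(\nu U\oplus\Lambda)$ be $\Lambda$-odd. If $\nu=2$, or if $\nu=1$ and $k=3$, then $2^\nu z\neq0$.
\end{proposition}

\begin{proof}
Put $r=2^{k-1}$, and let $D$ be the mod $2$ Euler class of $U$. The total Stiefel--Whitney class of $U$ is $1+c+\cdots$, where $c$ is the only nonzero $GL_k(\F_2)$-invariant of degree $r$ \cite{Wi}. The total Wu class of $\Lambda$ is $v(\Lambda)=\prod_a(1+\phi(\ell_a))$, where $\phi(\ell)=\ell+\ell^2+\ell^4+\cdots$. We claim that
\begin{equation}\label{eq:wu}
v_r(\Lambda)=c,\qquad v_{2r-1}(\Lambda)=D,\qquad v_{2r}(\Lambda)=c^2 .
\end{equation}
Replacing $\ell_1$ by $\ell_1+\ell_2$ changes $v(\Lambda)$ by $\ell_2\prod_{a\geq3}(1+\phi(\ell_a))$. This has no term of degree $r$, because $\alpha(r-1)=k-1$. So $v_r(\Lambda)$ is a nonzero invariant and equals $c$. Since $\alpha(2r-1)=k$, the class $v_{2r-1}(\Lambda)$ is the Moore determinant $D$. For the same reason all exponents in $v_{2r}(\Lambda)$ are even, so $v_{2r}(\Lambda)=v_r(\Lambda)^2$.

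Let $\nu=2$. Up to an odd multiple, $z$ is represented by a closed manifold $N\to BG$ of dimension $2(2r-1)$ with stable tangent bundle $2U\oplus\Lambda$. Oddness says that $D^2[N]=1$. As $v(2U)=1+c^2+\cdots$, equation \eqref{eq:wu} gives $v_{2r}(2U\oplus\Lambda)=0$ and $v_{2r-1}(2U\oplus\Lambda)=D$.

Brown \cite[Section 1]{Br} showed that whenever the Wu class $v_{n+1}$ vanishes universally in a bordism theory, there is a homomorphism from its $2n$-dimensional bordism group to $\Z/8$ that is congruent mod $2$ to $\dim H^n(N;\F_2)$. Here $n=2r-1$, and this dimension has the parity of the Euler characteristic, which is $v_n^2[N]=D^2[N]=1$. So $z$ maps to a generator of $\Z/8$, and $4z\neq0$.

Let $\nu=1$ and $k=3$. Since $w_1(U)=w_2(U)=w_8(U)=0$, we have $v(U)=1+c+c^2$ through degree $8$. So the Wu classes $v_i$ of $U\oplus\Lambda$ satisfy
\[
v_4=0,\qquad v_7=D+cv_3,\qquad v_8=c^2 .
\]
Let $\iota$ be the Thom class, so that $\chi(\Sq^i)\iota=v_i\iota$. If $2z=0$, then $z$ extends over a mod $2$ Moore spectrum. Its top cell defines a functional $y$ on $H^{-2}$ with $y\Sq^1=z$ and $y\Sq^i=0$ for $i\geq2$. Apply $y$ to the two identities
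\[
v_8\iota=\sum_{i\geq1}\Sq^i(v_{8-i}\iota),\qquad \Sq^4(c)\,\iota=\sum_{i\geq0}\Sq^i(cv_{4-i}\iota).
\]
Both left sides are $c^2\iota$, so $z(v_7\iota)=z(cv_3\iota)$. Thus $z(D\iota)=0$, contradicting oddness.
\end{proof}

\subsection{Arbitrary Valuations}

\begin{proposition}\label{prop:segal}
Let $k=3$, $\nu\geq1$ and $\rho=\rho(\nu)$, and fix $\Lambda$. There is $l\geq\rho$ such that, for every $\Lambda$-odd $z\in\pi_{-3}T(W(l,l))$, the image of $2^\nu z$ in $\pi_{-3}T(W(\rho,l))$ is nonzero.
\end{proposition}

\begin{proof}
Complete all spectra at $2$. The homotopy groups of $T(W)$ above its bottom degree are finite, so no $\lim^1$ terms arise. If the claim fails, the counterexamples form an inverse system of nonempty finite sets. We then get an element $z$, not divisible by $2$, such that $2^\nu z$ lies in the kernel of
\begin{equation}\label{eq:limit}
\pi_{-3}\holim_lT(W(l,l))\longrightarrow\pi_{-3}\holim_lT(W(\rho,l)).
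\end{equation}
We show that the source is $\Z_2^8$, in agreement with \cite{AGM}, and that the kernel lies in $2^{\nu+1}\Z_2^8$. This is a contradiction. Here $\Z_2$ denotes the $2$-adic integers.

For $H\leq G$, let $Z_H$ be the sum of the characters that are nontrivial on $H$. Using genuine fixed points, define a diagram on the lattice of subgroups by
\[
\mathcal D_W(H)=(S^{\infty Z_H}\wedge S^{-W})^G\simeq(S^{-W^H})^{G/H}.
\]
The geometric $H'$-fixed points of $S^{\infty Z_H}$ are $S^0$ if $H\leq H'$, and trivial otherwise. It follows that $\holim_{H\neq1}S^{\infty Z_H}\simeq\widetilde EG$. Hence $T(W)$ is the total fiber of $\mathcal D_W$, that is, the fiber of $\mathcal D_W(1)\to\holim_{H\neq1}\mathcal D_W(H)$.

By the Segal conjecture, proved by Carlsson \cite{Ca}, $\mathcal D_W(H)$ agrees after completion with the homotopy fixed points $(S^{-W^H})^{h(G/H)}$. So its homotopy limit is trivial along any tower in which $\dim W^H\to\infty$. For the tower $W(l,l)$, the limit diagram $\mathcal D$ is therefore concentrated at $G$, with value the sphere $\mathbb S$. For the tower $W(\rho,l)$, the limit diagram $\mathcal D'$ has three more nontrivial values, at the subgroups $\ker x_a$. Each is $\mathcal E=(S^{-(\rho+1)L})^{\Z/2}$, and $\pi_0\mathcal E\to\pi_0\mathbb S$ is the degree on fixed points.

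The proper nontrivial subgroups of $(\Z/2)^3$ form a connected graph with $14$ vertices and $21$ edges. Those of $(\Z/2)^2$ form three points. So a diagram concentrated at one subgroup, with value $X$, has total fiber $\bigvee_8\Sigma^{-3}X$ in rank three and $\bigvee_2\Sigma^{-2}X$ in rank two. Thus the source of \eqref{eq:limit} is $\Z_2^8$, and its kernel is the image of the connecting homomorphism $(\pi_0\mathcal E)^6\to\Z_2^8$ of $\mathcal D\to\mathcal D'$.

Compare $\mathcal D'$ with the diagram that has $\mathbb S$ in place of $\mathcal E$. By naturality, the connecting homomorphism factors through $(\pi_0\mathcal E)^6\to(\pi_0\mathbb S)^6$. By Theorem \ref{thm:land} with $n=\rho+1$, this map has image divisible by $2^{\nu+1}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:three} and \ref{thm:four}]
The lower bounds are Proposition \ref{prop:lower}, together with $\Delta^\perp\geq\Delta$.

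Let $k=3$. If $\nu\leq2$, put $j_0=l=\nu+1$. Then $\rho=\nu$ and $W(\rho,j_0)=(\nu+1)U\supset\nu U\oplus\Lambda$, so Proposition \ref{prop:small} applies. Otherwise put $j_0=l$, with $l$ from Proposition \ref{prop:segal}. In both cases Proposition \ref{prop:dual} shows, for large $t$, that every $G$-map
\[
(S^{m+n_0+\rho})^3\to mV\oplus(m_0-j_0)Q
\]
has a zero. For $m=m_0-j$ the target contains $mU$ if $j\geq j_0$, and it contains $mU\oplus Q$ if $j>j_0$. Since $m+n_0+\rho=7q2^t-j+\rho$, Theorem \ref{thm:three} follows.

Let $k=4$ and $l=3$. As $\Lambda$ contains no $x_a$, we have $W(1,3)=2U\oplus Q\supset2U\oplus\Lambda$. Apply Propositions \ref{prop:small} and \ref{prop:dual} with $m=m_0-3$. This gives $\Delta(12\cdot2^t-3;4)\leq m+n_0+1=45\cdot2^t-2$.
\end{proof}

\section{Examples}

The first few values of the constants in Theorem \ref{thm:three} are
\[
\begin{array}{c|cccccc}
q&1&3&5&7&9&11\\\hline
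\nu(q)&1&3&2&2&4&6\\
\rho(\nu(q))&1&3&2&2&7&10
\end{array}
\]

\begin{corollary}
For all sufficiently large $t$:
\begin{itemize}
\item $\Delta(3\cdot2^t-2;3)=7\cdot2^t-1$;
\item $\Delta(3\cdot2^t-3;3)=\Delta^\perp(3\cdot2^t-3;3)=7\cdot2^t-2$;
\item $\Delta(15\cdot2^t-3;3)=35\cdot2^t-1$ and $\Delta(21\cdot2^t-3;3)=49\cdot2^t-1$.
\end{itemize}
\end{corollary}

\noindent\textbf{Remark 1.} The values in Theorem \ref{thm:three} exceed Ramos's bound by exactly $\rho(\nu(q))+\lfloor4j/3\rfloor$. Within each family, one more mass costs exactly one more dimension, although it imposes seven conditions and a dimension supplies only three parameters.

\medskip
\noindent\textbf{Remark 2.} We have not estimated how large $t$ must be, and for $\nu\geq3$ the compactness argument gives no explicit $j_0$. Theorem \ref{thm:four} is sharp in the number of masses, but it does not determine the value of $\Delta(12\cdot2^t-3;4)$. Question \ref{q:1} remains open in general.

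\end{document}
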